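# The Cost of Translating Between Sequent Systems for Gödel-Löb Provability Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyon proved that proofs can be translated between six cut-free systems for Gödel-Löb logic: the labeled system $\mathsf{G3KGL}$, the tree-hypersequent system $\mathsf{CSGL}^*$, the linear nested system $\mathsf{LNGL}$, the Gentzen system $\mathsf{GL_{seq}}$, the cyclic system $\mathsf{GL_{circ}}$, and the non-wellfounded system $\mathsf{GL}_\infty$. We strengthen this theorem by determining the cost of translation in all thirty directions. Exactly nine directions admit polynomial-time translations. In seventeen, the optimal blow-up on proofs of size $N$ is $2^{\Theta(N)}$, and in the remaining four it is $2^{\Theta(N^2)}$. All lower bounds are unconditional. In particular, tree-hypersequent proofs cannot be turned into $\mathsf{LNGL}$ proofs at polynomial cost, and the cyclic system is incomparable with each of the four wellfounded systems. We also show that all thirty translations become polynomial if the output may contain a single cut.

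## 1 Introduction

Gödel-Löb logic ($\mathsf{GL}$) is the modal logic of formal provability in Peano Arithmetic [Sol76]. Its frames are not first-order definable, and its cut-free proof systems deal with this in two ways. The Gentzen system $\mathsf{GL_{seq}}$ of Sambin and Valentini [SV82] places an induction hypothesis, the *diagonal formula*, in the premise of its modal rule. So do Negri's labeled system $\mathsf{G3KGL}$ [Neg05], Poggiolesi's tree-hypersequent system $\mathsf{CSGL}^*$ [Pog09], and Lyon's linear nested system $\mathsf{LNGL}$ [Lyo25], which work with graphs, trees, and lines of sequents, respectively. Shamkanov's systems $\mathsf{GL_{circ}}$ and $\mathsf{GL}_\infty$ [Sha14] omit the diagonal formula and instead permit cycles or infinite branches.

Goré and Ramanayake [GR12] related $\mathsf{G3KGL}$ to $\mathsf{CSGL}^*$, and Shamkanov related his two systems to $\mathsf{GL_{seq}}$ (see also Iemhoff [Iem16]). Lyon [Lyo25] joined these groups by linearizing tree-hypersequent proofs, and so proved that all six systems are inter-translatable. Since then, linearization has been used for polynomial-space proof-search [LT26], and transformations involving cyclic proofs have been given for linear temporal logic [LZ26], Grzegorczyk logics [Lyo26], and Sacchetti's logics [SS26].

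Lyon's theorem does not bound the size of the translated proofs. The systems $\mathsf{G3KGL}$ and $\mathsf{CSGL}^*$ are known to be polynomially equivalent [GR12, LO24], but to the best of our knowledge no lower bound has been given for a translation between two of the six systems. The lower bounds of Hrubeš [Hru07] concern Hilbert systems for $\mathsf{GL}$ and do not compare these calculi. The closest comparisons we know concern modal tableaux [Mas00, Gov08] and single- versus multi-conclusion intuitionistic calculi [ES99].

Our main contribution is the classification in Figure 1, which rests on three observations. First, a labeled proof can postpone a case distinction at one world until it has inspected a successor, and a Gentzen proof cannot. Second, the diagonal formula eliminates a back-link cheaply if its target lies above a modal inference, whereas the other back-links can save exponentially many steps. Third, the diagonal formula can carry lemmas, so that a cut-free $\mathsf{GL_{seq}}$ proof can conceal cuts which a cyclic proof must eliminate. As a second contribution, we show that one cut removes all of these differences.

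| from \ to | $\mathsf{G3KGL}$, $\mathsf{CSGL}^*$ | $\mathsf{LNGL}$, $\mathsf{GL_{seq}}$ | $\mathsf{GL_{circ}}$ | $\mathsf{GL}_\infty$ |
|---|:-:|:-:|:-:|:-:|
| $\mathsf{G3KGL}$, $\mathsf{CSGL}^*$ | P | $2^{\Theta(N)}$ | $2^{\Theta(N^2)}$ | $2^{\Theta(N)}$ |
| $\mathsf{LNGL}$, $\mathsf{GL_{seq}}$ | P | P | $2^{\Theta(N^2)}$ | $2^{\Theta(N)}$ |
| $\mathsf{GL_{circ}}$ | $2^{\Theta(N)}$ | $2^{\Theta(N)}$ | – | P |
| $\mathsf{GL}_\infty$ | $2^{\Theta(N)}$ | $2^{\Theta(N)}$ | $2^{\Theta(N)}$ | – |

**Figure 1.** The optimal cost of translating a proof of size $N$ (Definition 2). P denotes a polynomial-time translation.

**Outline of Paper.** Sections 2 and 3 fix the logic, the systems, and our measures. Section 4 gives the translations, and Section 5 gives the lower bounds. In Section 6, we assemble the classification (Theorem 16) and treat proofs with one cut (Theorem 17). Section 7 lists open questions.

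## 2 Gödel-Löb Provability Logic

Formulae are built from atoms with $\neg$, $\lor$, and $\Box$. We abbreviate $\varphi\to\psi:=\neg\varphi\lor\psi$, $\varphi\land\psi:=\neg(\neg\varphi\lor\neg\psi)$, and $\bot:=\neg(r\lor\neg r)$ for a reserved atom $r$. We write $|\varphi|$ for the number of occurrences of atoms and connectives in $\varphi$, and $\mathrm{sf}(\varphi)$ for the number of its distinct subformulae. Thus $|\varphi|\le 2^{\mathrm{sf}(\varphi)}$. A subformula occurrence is *positive* if it lies under an even number of negations, and *negative* otherwise.

A *model* is a Kripke model whose relation is transitive and has no infinite ascending chain. A formula is *valid* iff it holds at every world of every model, and $\mathsf{GL}$ is the set of valid formulae.

## 3 Sequent Systems and Proof Size

### 3.1 Gentzen, Cyclic, and Non-Wellfounded Systems

A *Gentzen sequent* $\Gamma\vdash\Delta$ consists of two finite multisets of formulae, its *antecedent* and *consequent*. It is valid iff $f(\Gamma\vdash\Delta):=\bigwedge\Gamma\to\bigvee\Delta$ is valid. The *initial sequents* ($\mathsf{id}$) are those of the form $\Gamma,\varphi\vdash\varphi,\Delta$. The *local rules* are

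$$\frac{\Gamma\vdash\varphi,\Delta}{\Gamma,\neg\varphi\vdash\Delta}\,\neg\mathsf L\qquad
\frac{\Gamma,\varphi\vdash\Delta}{\Gamma\vdash\neg\varphi,\Delta}\,\neg\mathsf R\qquad
\frac{\Gamma,\varphi\vdash\Delta\quad\Gamma,\psi\vdash\Delta}{\Gamma,\varphi\lor\psi\vdash\Delta}\,{\lor}\mathsf L\qquad
\frac{\Gamma\vdash\varphi,\psi,\Delta}{\Gamma\vdash\varphi\lor\psi,\Delta}\,{\lor}\mathsf R$$

and the *modal rules* are

$$\frac{\Box\Gamma,\Gamma,\Box\varphi\vdash\varphi}{\Sigma,\Box\Gamma\vdash\Box\varphi,\Delta}\,\Box_{\mathsf{GL}}\qquad\qquad
\frac{\Box\Gamma,\Gamma\vdash\varphi}{\Sigma,\Box\Gamma\vdash\Box\varphi,\Delta}\,\Box_{\mathsf 4}.$$

In a local rule, the displayed formula of the conclusion is *principal*, and those of the premises are *auxiliary*. In a modal rule, $\Box\varphi$ is principal, and its copy in the premise of $\Box_{\mathsf{GL}}$ is the *diagonal formula*. A modal inference is *full* iff $\Gamma$ lists, once each, all $\chi$ with $\Box\chi$ in the antecedent of the conclusion. We always read rules bottom-up. The usual rules for $\land$ and $\to$ are derivable in a constant number of steps.

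- A $\mathsf{GL_{seq}}$ proof is a finite tree built with $\mathsf{id}$, the local rules, and $\Box_{\mathsf{GL}}$.
- A $\mathsf{GL_{circ}}$ proof is a finite tree built with $\mathsf{id}$, the local rules, and $\Box_{\mathsf 4}$. A leaf may also be a *bud*, which has a back-link to a node strictly below it carrying the same sequent.
- A $\mathsf{GL}_\infty$ proof is a possibly infinite tree built with $\mathsf{id}$, the local rules, and $\Box_{\mathsf 4}$. To speak of size, we consider regular proofs, presented as finite rooted graphs that unfold to them.

The modal inferences divide each branch into *phases*, numbered $0,1,2,\ldots$ from the root. Local rules strictly shorten a sequent, so **no sequent repeats within a phase**.

### 3.2 Labeled, Tree, and Linear Nested Systems

A *labeled sequent* $\mathcal R,\Gamma\vdash\Delta$ consists of a set $\mathcal R$ of relational atoms $xRy$ and multisets $\Gamma,\Delta$ of labeled formulae $x:\varphi$. Both labeled systems have $\mathsf{id}$ and the local rules, with all displayed formulae carrying one label, and the rules

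$$\frac{\mathcal R,xRy,\Gamma,x:\Box\varphi,y:\varphi\vdash\Delta}{\mathcal R,xRy,\Gamma,x:\Box\varphi\vdash\Delta}\,\Box\mathsf L\qquad
\frac{\mathcal R,xRy,\Gamma,y:\Box\varphi\vdash y:\varphi,\Delta}{\mathcal R,\Gamma\vdash x:\Box\varphi,\Delta}\,\Box\mathsf R\quad(y\text{ fresh}).$$

The system $\mathsf{G3KGL}$ also has the rule $\mathsf{tr}$, which adds $xRz$ to a sequent containing $xRy$ and $yRz$, and the rule $\mathsf{ir}$, which closes a sequent containing $xRx$. The system $\mathsf{CSGL}^*$ instead has the rule $\mathsf{4L}$, which is $\Box\mathsf L$ with $y:\Box\varphi$ in place of $y:\varphi$, and its relational atoms form a tree. We call $\Box\mathsf L$ and $\mathsf{4L}$ *propagation rules*. An inference is *at* the label of its principal formula.

A labeled proof of $\varphi$ is a finite proof tree for $\vdash x_0:\varphi$. We may assume that distinct $\Box\mathsf R$ inferences create distinct labels. If $y$ is created at $x$, then $y$ is a *child* of $x$. The labels thus form a tree whose root $x_0$ has *depth* $0$, and we write $x\prec y$ when $x$ is a proper ancestor of $y$. Every atom $xRy$ in the proof satisfies $x\prec y$, so $\mathsf{ir}$ never occurs.

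A *linear nested sequent* is a list $\Gamma_1\vdash\Delta_1\mathbin{/\!/}\cdots\mathbin{/\!/}\Gamma_k\vdash\Delta_k$, which we read as a labeled sequent over a path. The system $\mathsf{LNGL}$ has the rules of $\mathsf{CSGL}^*$ with two restrictions. The rules $\mathsf{id}$, $\Box\mathsf R$, and the local rules act only at the last component. Propagation goes only from the penultimate component to the last.

**Theorem 1** ([SV82, Neg05, Pog09, Sha14, Lyo25]). *Each of the six systems proves exactly the valid formulae. Every sequent provable in $\mathsf{GL_{seq}}$, $\mathsf{GL_{circ}}$, or $\mathsf{GL}_\infty$ is valid.*

### 3.3 Measuring Proofs

**Definition 2** (Size, Cost). The *size* of a proof of $\varphi$ is its number of nodes plus $\mathrm{sf}(\varphi)$. Its *length* is the number of symbols needed to write it down, and "polynomial time" refers to length. For systems $\mathsf X$ and $\mathsf Y$, the *cost* of translating $\mathsf X$ into $\mathsf Y$ is the least function $c$ such that every formula with an $\mathsf X$-proof of size at most $N$ has a $\mathsf Y$-proof of size at most $c(N)$.

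**Remark 3.** We allow arbitrary formulae in $\mathsf{id}$ in all six systems. In [Lyo25], $\mathsf{id}$ is atomic in $\mathsf{G3KGL}$, $\mathsf{CSGL}^*$, and $\mathsf{LNGL}$. In these systems, an instance of $\mathsf{id}$ on $\chi$ expands into $O(|\chi|)$ nodes with atomic leaves. Our proofs then yield the same table, except that for the three translations from these systems into $\mathsf{GL_{circ}}$ they only place the cost between $2^{\Omega(N)}$ and $2^{O(N^2)}$.

## 4 Transforming Proofs

### 4.1 Covering

A formula may be needed after it has already been decomposed. The following notion handles this without contraction. We write $\chi^L$ and $\chi^R$ for $\chi$ regarded as an antecedent and a consequent formula, respectively.

**Definition 4** (Covering). A Gentzen sequent $S$ *covers* $\chi^L$ if $\chi$ is in its antecedent, and $\chi^R$ if $\chi$ is in its consequent. In addition, inductively:

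- $S$ covers $(\neg\chi)^L$ if it covers $\chi^R$, and $(\neg\chi)^R$ if it covers $\chi^L$;
- $S$ covers $(\chi_1\lor\chi_2)^L$ if it covers $\chi_1^L$ or $\chi_2^L$;
- $S$ covers $(\chi_1\lor\chi_2)^R$ if it covers $\chi_1^R$ and $\chi_2^R$.

We say that $S$ *clashes on* $\chi$ iff it covers both $\chi^L$ and $\chi^R$.

Note that a covered atom or boxed formula actually occurs in $S$, on the indicated side.

**Lemma 5.**

1. *Whatever $S$ covers is covered by each premise of a local inference with conclusion $S$.*
2. *Suppose that $S$ covers the principal formula of a local inference $I$ in any of the systems. Then at most one local inference reduces $S$ to sequents $S_i$, indexed by distinct premises $i$ of $I$, such that $S_i$ covers the auxiliary formulae of premise $i$.*
3. *If $S$ clashes on $\chi$, then $S$ has a proof with at most $2|\chi|$ nodes that uses only $\mathsf{id}$ and local rules.*

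*Proof.* (1) Each premise covers every formula occurring in $S$. The claim follows by induction on Definition 4.

(2) If the principal formula occurs in $S$ on the appropriate side, apply the same rule. Otherwise it is covered through an inductive clause, and $S$ itself covers the auxiliary formulae of some premise.

(3) We use induction on $\chi$. If $\chi$ is atomic or boxed, then $S$ is initial. Otherwise, apply (2) to $\chi^R$ and then to $\chi^L$, using at most two inferences. By (1), the resulting sequents clash on immediate subformulae of $\chi$, with at most one sequent for each immediate subformula occurrence. The induction hypothesis gives the bound. ∎

We call the step in (2) *imitating* $I$.

### 4.2 Polynomial Translations

The *weight* of a $\mathsf{GL_{seq}}$ proof is its number of nodes plus the sum of the cardinalities of $\Gamma$ over its $\Box_{\mathsf{GL}}$ inferences. Its *modal height* is the largest number of $\Box_{\mathsf{GL}}$ inferences on a branch. Items (1)–(3) below are routine or known (cf. [GR12, Lyo25]); we prove them because we need the counts.

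**Theorem 6.** *The following translations run in polynomial time. Here the input is a proof of $\varphi$ with $M$ nodes.*

1. *$\mathsf{GL_{circ}}$ into $\mathsf{GL}_\infty$, and $\mathsf{LNGL}$ into $\mathsf{CSGL}^*$, with at most $M$ nodes.*
2. *$\mathsf{GL_{seq}}$ into $\mathsf{LNGL}$, with at most $2w$ nodes for input weight $w$, and with one $\Box\mathsf R$ for each $\Box_{\mathsf{GL}}$.*
3. *$\mathsf{G3KGL}$ into $\mathsf{CSGL}^*$ and conversely, with $O((d+1)M)$ nodes, where $d$ is the largest depth of a label.*
4. *$\mathsf{LNGL}$ into $\mathsf{GL_{seq}}$, with at most $2M|\varphi|$ nodes.*

*Proof.* (1) Identify each bud with its target. An $\mathsf{LNGL}$ proof already is a $\mathsf{CSGL}^*$ proof.

(2) Work in the last component. Replace $\Box_{\mathsf{GL}}$ by $\Box\mathsf R$, followed by one $\mathsf{4L}$ and one $\Box\mathsf L$ for each member of $\Gamma$.

(3) Given a $\mathsf{G3KGL}$ proof, delete each $\mathsf{tr}$ and the atom it adds. Replace $\Box\mathsf L$ along $xRy$ by $\mathsf{4L}$ inferences along the path from $x$ to the parent of $y$, followed by $\Box\mathsf L$. The additional formulae stay in the context.

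Conversely, follow each $\Box\mathsf R$ by at most $d$ instances of $\mathsf{tr}$, so that the relational atoms remain transitively closed. Delete each $\mathsf{4L}$ and the occurrence it adds. For each deleted $y:\Box\chi$, some $u:\Box\chi$ with $u\prec y$ remains, and it serves in any $\Box\mathsf L$ that used $y:\Box\chi$. An $\mathsf{id}$ on a deleted $y:\Box\chi$ is replaced by $\Box\mathsf R$, $\mathsf{tr}$, $\Box\mathsf L$ on $u:\Box\chi$, and $\mathsf{id}$.

(4) Traverse the proof from the root, maintaining a Gentzen sequent $S$ that covers

- every formula of the last component, on its side, and
- $\chi^L$ and $(\Box\chi)^L$ for every $\Box\chi$ in the antecedent of the penultimate component.

Imitate local inferences and skip propagation inferences. At $\Box\mathsf R$, the principal formula and all boxed antecedent formulae of the last component occur in $S$, so a full $\Box_{\mathsf{GL}}$ restores the invariant. At $\mathsf{id}$, use Lemma 5(3). Each input node is visited at most once. A phase begins with at most $2\,\mathrm{sf}(\varphi)+2$ formulae, so all sequents have polynomial length. ∎

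### 4.3 From Labeled Proofs to Gentzen Proofs

The translation in [Lyo25], like that of [PRL19], permutes inferences. Ours selects parts of the input proof, which makes the output easy to count.

**Theorem 7.** *A $\mathsf{G3KGL}$ or $\mathsf{CSGL}^*$ proof $\pi$ of $\varphi$ with $M$ nodes and $b$ instances of ${\lor}\mathsf L$ can be transformed into a $\mathsf{GL_{seq}}$ proof of $\varphi$ with at most $2^b(M+2|\varphi|)$ nodes.*

*Proof.* For a label $x$, an *$x$-fragment* is a subtree $F$ of $\pi$ that contains the root and satisfies:

- **(F1)** each ${\lor}\mathsf L$ in $F$ at a label $\succeq x$ has both premises in $F$, and each other non-initial inference in $F$ has exactly one;
- **(F2)** each $\mathsf{id}$ in $F$ is at a label $\succeq x$.

If $x\ne x_0$, then $F$ contains the inference creating $x$, by (F2). A Gentzen sequent $S$ *fits* $(x,F)$ iff:

- **(S1)** $S$ contains, on the appropriate sides, the formulae with which $x$ is created (for $x_0$, this is $\varphi$ in the consequent);
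- **(S2)** if $u\prec x$ and $u:\Box\chi$ occurs in an antecedent of $F$, then $\Box\chi$ and $\chi$ occur in the antecedent of $S$.

We claim that such an $S$ has a $\mathsf{GL_{seq}}$ derivation in which every leaf clashes, and in which the inferences on any one branch correspond injectively to inferences of $\pi$ at labels $\succeq x$. Local rules correspond to themselves, and $\Box_{\mathsf{GL}}$ to $\Box\mathsf R$. We argue by induction on the number of labels $\succeq x$.

*Step 1: local inferences.* List the local inferences of $F$ at $x$, lower ones first. Each open branch of the derivation under construction carries its top sequent $S'$ and a subtree $F'$, initially $S$ and $F$. Process the list in order. Skip an inference that is no longer in $F'$, and imitate one that is. After imitating ${\lor}\mathsf L$, on the branch for premise $i$, delete from $F'$ the other premise and everything above it.

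To see that imitation is possible, let $\nu$ be a node of $F'$ such that all local inferences at $x$ below $\nu$ have been processed. A formula labeled $x$ in $\nu$ was introduced at the creation of $x$, by propagation from some $u\prec x$, or as an auxiliary formula of a processed inference. It is therefore covered by $S'$, by (S1), (S2), or Lemma 5(2), respectively, together with Lemma 5(1).

When the list is exhausted, $S'$ covers every formula labeled $x$ anywhere in $F'$. If $F'$ contains an $\mathsf{id}$ at $x$, then $S'$ clashes and we stop. Otherwise, every $\mathsf{id}$ in $F'$ is at a label $\succ x$, and the branching nodes of $F'$ are exactly its ${\lor}\mathsf L$ inferences at labels $\succ x$.

*Step 2: choosing a child.* For each node $\nu$ of $F'$, we find a child $y$ of $x$ and a subtree of $F'$ rooted at $\nu$ that satisfies (F1) and (F2) for $y$. We work downward from the leaves.

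- At an $\mathsf{id}$ at $z$, take the child $y\preceq z$.
- At a node with one premise in $F'$, keep the choice made for that premise.
- At a branching ${\lor}\mathsf L$ at $z$, let $y\preceq z$ be a child of $x$, and let $y_1,y_2$ be the choices for the premises. If $y_1=y_2=y$, keep both subtrees. Otherwise, keep one subtree with $y_i\ne y$ and choose $y_i$. Then (F1) holds because $z\not\succeq y_i$.

At the root, we obtain a child $y$ and a $y$-fragment $F''\subseteq F'$.

*Step 3: the modal inference.* The inference creating $y$ lies in $F''$. If its principal formula is $x:\Box\psi$, then $\Box\psi$ is in the consequent of $S'$. If $u\preceq x$ and $u:\Box\chi$ occurs in an antecedent of $F''$, then $\Box\chi$ is in the antecedent of $S'$, by Step 1 for $u=x$ and by (S2) for $u\prec x$. Hence the premise of a full $\Box_{\mathsf{GL}}$ on $\Box\psi$ fits $(y,F'')$. The induction hypothesis proves the claim.

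Finally, $\vdash\varphi$ fits $(x_0,\pi)$. Each branch of the resulting derivation has at most $M$ inferences, of which at most $b$ are binary. We close its at most $2^b$ leaves by Lemma 5(3). ∎

### 4.4 Removing and Introducing Cycles

Replacing cycles by Löb-style induction hypotheses goes back to [Sha14, Iem16]. The point of the next proof is that a repeated sequent can be closed at once, without cut.

**Theorem 8.** *A $\mathsf{GL}_\infty$ proof of $\varphi$ with $M$ nodes can be transformed into a $\mathsf{GL_{seq}}$ proof with $O(4^M|\varphi|)$ nodes, and into a $\mathsf{GL_{circ}}$ proof with $O(2^M)$ nodes. A $\mathsf{GL_{circ}}$ proof of a boxed formula can be transformed into a $\mathsf{GL_{seq}}$ proof in polynomial time.*

*Proof.* To obtain the cyclic proof, unfold the graph and end each branch at its first repeated node.

To obtain the Gentzen proof, consider a node $\nu$ in phase $k$ of the unfolding, and let $\Box\psi_1,\ldots,\Box\psi_k$ be the principal formulae of the modal inferences below it. Form $\nu^*$ by adding
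$$\Box\psi_1,\ldots,\Box\psi_k,\ \psi_1,\ldots,\psi_{k-1}$$
to the antecedent of $\nu$. This preserves initial sequents and local inferences, and turns each $\Box_{\mathsf 4}$ into a $\Box_{\mathsf{GL}}$.

Suppose that $\nu$ carries the same sequent as a lower node $\mu$ in a phase $j\ge1$. Then $j<k$, so $\psi_j$ is in the antecedent of $\nu^*$. Phase $j$ begins with $\psi_j$ in the consequent, so $\mu$ covers $\psi_j^R$ by Lemma 5(1). Hence so do $\nu$ and $\nu^*$. Thus $\nu^*$ clashes on $\psi_j$, and Lemma 5(3) closes it.

On any branch, phase $0$ has at most $M$ nodes, and any $M+1$ further nodes include such a repetition. Every branch therefore ends or clashes within $2M+1$ nodes, which gives the bound.

In a cyclic proof of $\Box\psi$, phase $0$ consists of the root alone. The root is not the target of a back-link, since all other sequents consist of subformulae of $\psi$. Hence $\nu^*$ clashes for every bud $\nu$, and no unfolding is needed. ∎

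For translations into the cyclic systems we use proof-search, which reads only the conclusion of the input. Section 5 shows that this is optimal in the worst case.

**Theorem 9.** *If $\varphi$ is valid and $m=\mathrm{sf}(\varphi)$, then one can construct a $\mathsf{GL}_\infty$ proof of $\varphi$ with $2^{O(m)}$ nodes and a $\mathsf{GL_{circ}}$ proof with $2^{O(m^2)}$ nodes.*

*Proof.* Given a valid sequent of subformulae of $\varphi$, apply local rules as long as possible, but never twice on a branch to the same formula on the same side. The resulting *local tree* has height at most $2m$, and its leaves are valid.

Each non-initial leaf $S$ is the conclusion of a full $\Box_{\mathsf 4}$ with a valid premise. This follows by the standard counter-model construction. Suppose otherwise. For each $\Box\psi$ in the consequent of $S$, take a model generated by a world falsifying the full premise $\Box\Gamma,\Gamma\vdash\psi$. Add a new root below all worlds of their disjoint union, at which exactly the atoms in the antecedent of $S$ hold. The root satisfies the atomic and boxed formulae in the antecedent of $S$, and falsifies those in the consequent. Every other formula of $S$ has been principal on the branch, so it is also covered through an inductive clause of Definition 4. By induction on $\chi$, the root satisfies $\chi$ whenever $S$ covers $\chi^L$, and falsifies $\chi$ whenever $S$ covers $\chi^R$. This contradicts the validity of $S$.

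Now alternate local trees and such modal inferences, which can be found because $\mathsf{GL}$ is decidable. There are at most $m2^m$ full premises. Using one local tree for each gives the $\mathsf{GL}_\infty$ proof.

For the cyclic proof, build a tree in the same way, with one change. Suppose that the chosen $\Box\psi$ was already principal on the branch, with premise $\Box\Gamma',\Gamma'\vdash\psi$. All modal inferences since then were full, so $\Box\Gamma'$ is still in the antecedent. Apply $\Box_{\mathsf 4}$ with this same premise and add a back-link. Each branch then crosses at most $m+1$ local trees, so the proof has height $O(m^2)$. ∎

## 5 Separating the Systems

A *valuation* assigns truth values to atoms and boxed formulae independently, and is extended by the truth tables. It *refutes* a sequent iff it makes all antecedent formulae true and all consequent formulae false. A refuted sequent is not initial. If a valuation refutes the conclusion of a local inference, then it refutes a premise. We can therefore *follow* a valuation upward through a phase.

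We also use *polarity*. In a proof of $\varphi$, each formula in a consequent (antecedent) is a positive (negative) subformula of $\varphi$, or a subformula of a diagonal formula introduced on its branch.

Each family of formulae below has $O(n)$ distinct subformulae and length $O(n^2)$.

### 5.1 Postponing Case Distinctions

Let
$$B_n:=\bigwedge_{i=1}^n(p_i\lor q_i),\qquad \alpha_n:=\bigwedge_{i=1}^n(\Box p_i\lor\Box q_i)\to\Box B_n.$$
This example uses nothing specific to $\mathsf{GL}$. It exploits a forced order of rules, as does the intuitionistic separation in [ES99].

**Lemma 10.** *The formula $\alpha_n$ has $\mathsf{G3KGL}$ and $\mathsf{CSGL}^*$ proofs with $O(n)$ nodes. Its $\mathsf{GL_{seq}}$ and $\mathsf{GL}_\infty$ proofs have at least $2^n$ nodes, and its $\mathsf{LNGL}$ proofs have $\Omega(2^n/n)$ nodes.*

*Proof.* Decompose the implication and the antecedent conjunction, create $y$ by $\Box\mathsf R$, and split $y:B_n$. On the branch for $y:p_i\lor q_i$, apply ${\lor}\mathsf R$ and then ${\lor}\mathsf L$ to $x_0:\Box p_i\lor\Box q_i$. Both premises close by $\Box\mathsf L$ and $\mathsf{id}$.

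For the lower bound, let $A$ contain exactly one of $p_i,q_i$ for each $i$. Take a valuation whose true boxed formulae are exactly the $\Box a$ with $a\in A$. It refutes $\vdash\alpha_n$, and following it through phase $0$ leads to a modal inference. By polarity, the principal formula is $\Box B_n$. All members of $\Gamma$ lie in $A$, since $\Box\Gamma$ is true.

The premise is valid by Theorem 1. Its antecedent holds in the one-point model in which exactly the members of $\Gamma$ are true, so $B_n$ holds there too. Hence $\Gamma$ contains all of $A$, and the $2^n$ choices of $A$ yield distinct premises. The bound for $\mathsf{LNGL}$ follows by Theorem 6(4). ∎

The short proof uses only two labels. The exponential cost of passing to $\mathsf{LNGL}$ thus already arises from the requirement that rules act at the end of the line.

### 5.2 Back-Links into the First Phase

Put $k:=3n+3$. Define $E_0:=s_0$ and $E_i:=E_{i-1}\lor s_i$ for $1\le i\le k$, and let
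$$G_i:=s_i\to\neg\Box\neg E_{\min(i+3,k)},\qquad \Theta:=G_0,\ldots,G_k,\qquad \beta_n:=\neg\bigwedge(\Box\Theta,\Theta,E_k).$$

**Lemma 11.** *The formula $\beta_n$ has a $\mathsf{GL_{circ}}$ proof with $O(n)$ nodes. Its proofs in $\mathsf{G3KGL}$, $\mathsf{CSGL}^*$, $\mathsf{LNGL}$, and $\mathsf{GL_{seq}}$ have at least $2^n$ nodes.*

*Proof.* Let $C_i$ be the sequent $\Box\Theta,\Theta,E_i\vdash{}$. Reduce $\vdash\beta_n$ to $C_k$ and apply ${\lor}\mathsf L$ repeatedly. This gives a path $C_k,\ldots,C_0$ and leaves $\Box\Theta,\Theta,s_i\vdash{}$ for $0\le i\le k$. At the $i$-th leaf, apply ${\lor}\mathsf L$ to $G_i$. The left premise closes by $\neg\mathsf L$ and $\mathsf{id}$. From the right premise, $\neg\mathsf L$, $\Box_{\mathsf 4}$, and $\neg\mathsf R$ lead to $C_{\min(i+3,k)}$. This sequent occurs lower on the branch, so we add a back-link.

By Theorem 6(1) and (2), it remains to show that each $\mathsf{G3KGL}$ or $\mathsf{CSGL}^*$ proof contains at least $2^n$ instances of $\Box\mathsf R$. Fix a sequence $c_0,\ldots,c_n$ with $c_0=0$ and $c_{d+1}-c_d\in\{2,3\}$, and note that $c_n+3\le k$. Let $v_d$ be the valuation whose only true atom is $s_{c_d}$ and whose only false boxed formula is $\Box\neg E_{c_d+3}$. Then $v_d$ satisfies every $G_i$ and $\Box G_i$, and it satisfies $E_j$ iff $c_d\le j$.

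We climb the proof until we meet a $\Box\mathsf R$ at a label of depth $n$, maintaining two conditions:

- **(I1)** for each label of depth $d$, the valuation $v_d$ refutes the formulae with that label;
- **(I2)** if $y:\Box\neg E_j$ is in the antecedent and $y$ has depth $d$, then $j=c_e+3$ for some $e<d$.

Both hold at the root, and $\mathsf{tr}$ affects neither.

*Local rules.* Choose a premise that preserves (I1). Condition (I2) could fail only through $\neg\mathsf R$ on some $\neg\Box\neg E_j$. This formula never occurs in a consequent on our branch. It is only negative in $\beta_n$, and by (I1) the diagonal formulae on the branch have the form $\Box\neg E_i$.

*Propagation rules.* Propagating from $\Box G_i$ is harmless. Otherwise, the principal formula is $\Box\neg E_{c_e+3}$ at a depth $d>e$, and the target has depth $d'\ge e+2$. Then $c_{d'}\ge c_e+4$, so $v_{d'}$ satisfies both $\neg E_{c_e+3}$ and $\Box\neg E_{c_e+3}$. Both conditions persist.

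*The rule $\Box\mathsf R$ at depth $d<n$.* By (I1), the principal formula is $\Box\neg E_{c_d+3}$. Since $c_d<c_{d+1}\le c_d+3$, the valuation $v_{d+1}$ satisfies the diagonal formula and falsifies $\neg E_{c_d+3}$. Both conditions persist.

By (I1) we meet no initial sequent, so we reach a $\Box\mathsf R$ at depth $n$. Its principal formula is $\Box\neg E_{c_n+3}$. Boxed antecedent formulae are never removed, and labels of all depths $1,\ldots,n+1$ have now been created. Together with (I2), this shows that the indices $j$ with $\Box\neg E_j$ in the antecedent of the premise are exactly $c_0+3,\ldots,c_n+3$. The $2^n$ sequences therefore lead to distinct inferences. ∎

By Theorem 8, $\Box\beta_n$ has a $\mathsf{GL_{seq}}$ proof of polynomial length, although $\beta_n$ does not.

### 5.3 Large Cyclic Proofs

A *fork* is a ${\lor}\mathsf L$ inference on a formula $\chi\lor\chi$. Its premises are the same sequent. Suppose that a strategy for climbing a finite proof tree leaves the choice at each fork free and always passes at least $m$ forks. Then the tree has at least $2^m$ nodes. This is the counting principle of Prover–Delayer games [PI00].

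For $1\le t\le n$, let
$$K_t:=(\neg\Box p_t\lor\neg\Box p_t)\lor p_{t-1},\qquad \Xi:=K_1,\ldots,K_n,p_n,\qquad \delta_n:=\bigwedge\Box\Xi\to\Box p_0.$$

**Lemma 12.** *The formula $\delta_n$ has a $\mathsf{GL}_\infty$ proof with $O(n)$ nodes. Its $\mathsf{GL_{circ}}$ proofs have at least $2^n$ nodes.*

*Proof.* Let $S_t$ be $\Box\Xi,\Xi\vdash p_t$. The root reduces to $S_0$, and $S_n$ is initial. Decomposing $K_t$ and applying $\Box_{\mathsf 4}$ reduces $S_{t-1}$ to an initial sequent and two copies of $S_t$, which the graph shares.

In a cyclic proof, follow through phase $0$ the valuation in which $\Box p_0$ is the only false atom or boxed formula. Inductively, phase $t$ with $1\le t\le n$ begins with $\Box\Gamma,\Gamma\vdash p_{t-1}$, where $\Gamma$ consists of members of $\Xi$ by polarity. This sequent is refuted by the valuation in which only $p_{t-1}$ and $\Box p_t$ are false, and we follow that valuation.

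We meet no bud, since the consequents contain no atom in phase $0$ and exactly the atom $p_{t-1}$ in phase $t$. Phase $t$ therefore ends with $\Box_{\mathsf 4}$ on $\Box p_t$. This formula can enter the consequent only through the fork in $K_t$. Hence we pass $n$ forks. ∎

To force $n$ forks in each of $n$ phases, we adapt Statman's tautologies [Sta78]. For $1\le k\le n$, let
$$H_0:=\bigvee_{t=1}^n\neg\Box p_t,\qquad H_k:=H_{k-1}\lor s_k,\qquad Y_k:=s_k\to H_{k-1},\qquad D_k:=Y_k\lor Y_k,$$
and put
$$\Lambda:=H_n,D_1,\ldots,D_n,\qquad \gamma_n:=\bigwedge\Box\Lambda\to\Box\bot.$$

**Lemma 13.** *Every $\mathsf{GL_{circ}}$ proof of $\gamma_n$ has at least $2^{n^2}$ nodes.*

*Proof.* In phase $0$, follow a valuation whose only false boxed formula is $\Box\bot$. Put $\xi_1:=\bot$ and $\xi_t:=p_{t-1}$ for $t>1$. We show by induction on $t\le n$ that phase $t$ begins with some $\Box\Gamma,\Gamma\vdash\xi_t$, and that we can climb it so as to pass $n$ forks and end with $\Box_{\mathsf 4}$ on $\Box p_t$.

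Here $\Gamma$ consists of members of $\Lambda$ without repetition. Indeed, phase $0$ produces each member of $\Box\Lambda$ at most once, and no later local inference adds a boxed formula to the antecedent.

Moreover, we meet no bud. The sequents of phase $0$ are the only ones with $\Box\bot$ as a subformula. Among the atoms $p_j$, the consequents contain none in phase $1$ and exactly $p_{t-1}$ in phase $t>1$.

Within phase $t$, let $U$ be the set of $k\in\{1,\ldots,n\}$ such that $D_k$ has not yet been principal in this phase. While $U\neq\emptyset$, we put $u:=\max U$ and maintain a valuation $v$ with the following property:

> $(\ast)$ All boxed formulae are true, and $v$ refutes the current sequent once $D_u$ is deleted from its antecedent.

Initially $u=n$, and we let $s_n$ be the only true atom. Then $H_n$ and all $D_k$ with $k<n$ are true, and $\xi_t$ is false, so $(\ast)$ holds. At a local inference whose principal formula is not $D_u$, we follow $v$. At the fork on $D_u$, we take either premise, in which $Y_u$ has replaced the only copy of $D_u$. We remove $u$ from $U$ and distinguish two cases.

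*Case 1: $U$ is still non-empty.* Let $u'<u$ be its maximum, and make $s_{u'}$ true. Then $H_{u-1}$ is true, and hence so is $Y_u$. The only formulae that this change could harm are $D_{u'}$, $Y_{u'}$, and $\neg s_{u'}$ in the antecedent, and $s_{u'}$ in the consequent. The first is now exempt. The other three are absent, because $D_{u'}$ has not been decomposed. Thus $(\ast)$ is restored.

*Case 2: $U$ is empty.* Make $\Box p_t$ false. Then $H_0$ is true, and hence so is $Y_u$. No formula is harmed: outside other boxes, $\Box p_t$ occurs only negatively in antecedent formulae and positively in consequent formulae. The valuation now refutes the whole sequent, and we follow it for the rest of the phase.

We meet no initial sequent, since by polarity $D_u$ never occurs in a consequent. The phase therefore ends with a modal inference, whose principal formula is false under $v$. This is possible only after Case 2, so the principal formula is $\Box p_t$ and we have passed the forks on all of $D_1,\ldots,D_n$. Over $n$ phases we pass $n^2$ forks. ∎

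### 5.4 Hiding Cuts in the Diagonal Formula

It is folklore that an antecedent formula $\chi\to\chi$ permits a cut on $\chi$. We use the diagonal formula to supply such antecedents. For a list $T=(\chi_1\to\chi_1),\ldots,(\chi_n\to\chi_n)$, define
$$\varphi^T:=\Box\Big(\bigwedge\Box T\land\Box\Box\varphi\Big).$$

**Lemma 14.**

1. *If $\Box T,T,\Box\varphi\vdash\varphi$ has a $\mathsf{GL_{seq}}$ proof of weight $w$ and modal height $d$, then $\varphi^T$ has one of weight $w+O(n)$ and modal height $d+3$.*
2. *Every $\mathsf{GL_{circ}}$ or $\mathsf{GL}_\infty$ proof of $\varphi^T$ contains a proof of $\varphi$ in the same system.*

*Proof.* Write $\varphi^T=\Box\theta$.

(1) Apply $\Box_{\mathsf{GL}}$ to reach $\Box\theta\vdash\theta$, and split the conjunctions. Each sequent $\Box\theta\vdash\Box(\chi_i\to\chi_i)$ has a proof of constant weight and modal height $1$. The remaining sequent $\Box\theta\vdash\Box\Box\varphi$ follows by $\Box_{\mathsf{GL}}$ from $\Box\theta,\theta,\Box\Box\varphi\vdash\Box\varphi$. Decomposing $\theta$ puts $\Box T$ in the antecedent. A third $\Box_{\mathsf{GL}}$, with $\Gamma=T$, leads to $\Box T,T,\Box\varphi\vdash\varphi$.

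(2) Without diagonal formulae, the rules force a path through $\vdash\theta$, $\vdash\Box\Box\varphi$, $\vdash\Box\varphi$, and $\vdash\varphi$. Each sequent on it consists of one formula, shorter than the previous one, so none is initial or a bud. All sequents above $\vdash\varphi$ consist of subformulae of $\varphi$. Hence no back-link leads from them to a node below $\vdash\varphi$. ∎

Let $\alpha_n^+$ be $\alpha_n^T$ with $\chi_i:=\Box(p_i\lor q_i)$, and let $\gamma_n^+$ be $\gamma_n^T$ with $\chi_i:=H_{i-1}$.

**Lemma 15.** *Both $\alpha_n^+$ and $\gamma_n^+$ have proofs with $O(n)$ nodes in $\mathsf{GL_{seq}}$, $\mathsf{LNGL}$, $\mathsf{CSGL}^*$, and $\mathsf{G3KGL}$. Every $\mathsf{GL}_\infty$ proof of $\alpha_n^+$ has at least $2^n$ nodes, and every $\mathsf{GL_{circ}}$ proof of $\gamma_n^+$ has at least $2^{n^2}$ nodes.*

*Proof.* The lower bounds follow from Lemmas 10, 13, and 14(2). For the short proofs, by Lemma 14(1) and Theorem 6(1)–(3), it suffices to prove $\Box T,T,\Box\varphi\vdash\varphi$ with weight $O(n)$ and bounded modal height. We suppress unused context.

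*The case $\varphi=\alpha_n$.* Decompose the implication and the antecedent conjunction. For $i=1,\ldots,n$, apply ${\lor}\mathsf L$ to $\chi_i\to\chi_i$. The left premise reduces to $\Box p_i\lor\Box q_i\vdash\Box(p_i\lor q_i)$, which has a proof of constant weight. The right premise has $\chi_i$ in its antecedent, and we continue there. Finally, apply $\Box_{\mathsf{GL}}$ to $\Box B_n$ with $\Gamma=p_1\lor q_1,\ldots,p_n\lor q_n$, split $B_n$, and close by $\mathsf{id}$.

*The case $\varphi=\gamma_n$.* Decompose $\gamma_n$, and apply $\Box_{\mathsf{GL}}$ to $\Box\bot$ with $\Gamma=T,\Lambda$. The antecedent now contains $T$, $\Lambda$, and $\Box\bot$. For $k=n,\ldots,1$, with $H_k$ in the antecedent, apply ${\lor}\mathsf L$ to $H_{k-1}\to H_{k-1}$. The left premise reduces to $H_k,D_k\vdash H_{k-1}$, which has a proof with a constant number of nodes. The right premise has $H_{k-1}$ in its antecedent, and we continue there. Finally, decompose $H_0$. Each of the $n$ resulting sequents $\Box\bot\vdash\Box p_t$ has a proof of constant weight, using $\Box_{\mathsf{GL}}$ with $\Gamma=\bot$. ∎

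## 6 Completing the Classification

**Theorem 16** (Main Theorem). *For any two distinct systems among the six, the corresponding entry of Figure 1 is correct. If the entry is P, then there is a polynomial-time translation. Otherwise, the entry is the cost of translation, and no translation has polynomially bounded output length.*

*Proof.* The entries P follow by composing the translations of Theorem 6.

*Upper bounds.* The remaining entries in the last two columns follow from Theorems 8 and 9. For the first two columns, take a proof of $\varphi$ of size $N$ and translate it into $\mathsf{GL_{seq}}$ by Theorem 7, or by Theorems 6(1) and 8. The output is a derivation of height $O(N)$ whose leaves are closed by Lemma 5(3). An inference at most doubles the number of formulae in a sequent, local rules shorten sequents, and $|\varphi|\le2^N$. The output thus has length $2^{O(N)}$. Theorem 6 transfers this bound to $\mathsf{LNGL}$, $\mathsf{CSGL}^*$, and $\mathsf{G3KGL}$.

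*Lower bounds.* In each row below, the formula has proofs of size $O(n)$ and of polynomial length in the source systems.

| Source | Target | Formula | Nodes in target | Lemma |
|---|---|:-:|:-:|:-:|
| $\mathsf{G3KGL}$, $\mathsf{CSGL}^*$ | $\mathsf{LNGL}$, $\mathsf{GL_{seq}}$ | $\alpha_n$ | $\Omega(2^n/n)$ | 10 |
| $\mathsf{GL_{circ}}$, $\mathsf{GL}_\infty$ | the four wellfounded systems | $\beta_n$ | $\ge 2^n$ | 11 |
| $\mathsf{GL}_\infty$ | $\mathsf{GL_{circ}}$ | $\delta_n$ | $\ge 2^n$ | 12 |
| the four wellfounded systems | $\mathsf{GL}_\infty$ | $\alpha_n^+$ | $\ge 2^n$ | 15 |
| the four wellfounded systems | $\mathsf{GL_{circ}}$ | $\gamma_n^+$ | $\ge 2^{n^2}$ | 15 |

These rows cover all twenty-one remaining directions. Since cost is monotone in $N$, the bounds hold for all sufficiently large $N$. ∎

All of these separations depend on the output being cut-free. The following theorem combines the usual soundness arguments for these systems with the folklore device of Section 5.4.

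**Theorem 17.** *Let $\mathsf X$ and $\mathsf Y$ be any of the six systems. From an $\mathsf X$-proof of $\varphi$, one can compute in polynomial time a formula $\theta$ and $\mathsf Y$-proofs of $\vdash\theta$ and $\theta\vdash\varphi$. A single cut on $\theta$ then yields $\vdash\varphi$.*

*Proof.* Fix a Hilbert system with modus ponens, necessitation, a finite complete set of propositional schemata, and the schemata K, 4, and Löb's axiom $\Box(\Box\chi\to\chi)\to\Box\chi$. Derivations are sequences, so lines may be reused.

*Step 1: a Hilbert derivation of $\varphi$.* By Theorem 6, we may assume that $\mathsf X$ is $\mathsf{CSGL}^*$ or $\mathsf{GL}_\infty$.

For a $\mathsf{CSGL}^*$ sequent $S$, let $\Gamma_x\vdash\Delta_x$ be its part with label $x$, and define
$$f_x(S):=\bigwedge\Gamma_x\to\Big(\bigvee\Delta_x\lor\bigvee_{xRy\text{ in }S}\Box f_y(S)\Big).$$
For an inference at $x$ with premises $S_i$ and conclusion $S$, we derive $\bigwedge_i f_x(S_i)\to f_x(S)$. Up to rearranging conjunctions and disjunctions, this follows from a fixed schema:

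- a tautology, for $\mathsf{id}$ and the local rules;
- Löb's axiom, for $\Box\mathsf R$;
- $\Box\chi\to(\Box(\chi\to\xi)\to\Box\xi)$, for $\Box\mathsf L$;
- $\Box\chi\to(\Box(\Box\chi\to\xi)\to\Box\xi)$, for $\mathsf{4L}$.

Necessitation, K, and propositional reasoning lift this implication from a label to its parent, and so to $x_0$. Each step has polynomial length. Combining the implications along the proof yields $\varphi$.

For a $\mathsf{GL}_\infty$ proof, let $\Phi$ be the conjunction of $f(S)$ over all nodes $S$ of the graph. We derive $\Box\Phi\to f(S)$ in order of increasing length of $S$. For an initial sequent this is propositional, and for a local inference it follows from the shorter premises. For $\Box_{\mathsf 4}$ with premise $S'$, we derive $\Box\Phi\to\Box f(S')$ from $\Phi\to f(S')$, and $\Box f(S')\to f(S)$ by K and 4. Again, each step has polynomial length. We obtain $\Box\Phi\to\Phi$, then $\Phi$ by necessitation and Löb's axiom, and hence $\varphi$.

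*Step 2: removing necessitation.* Add $\Box A$ as a schema for each original schema $A$. Along with each line $\chi$, derive $\Box\chi$, using K for modus ponens and 4 for necessitation. This gives a derivation $\chi_1,\ldots,\chi_m=\varphi$ by modus ponens alone from instances of finitely many valid schemata.

*Step 3: the two proofs.* Let $\theta$ be the conjunction of the axioms used and of all formulae $\chi_i\to\chi_i$. Local rules reduce $\vdash\theta$ to its conjuncts. By Theorem 1, each schema, and likewise $p\to p$, has a fixed $\mathsf Y$-proof. Substituting formulae for atoms preserves $\mathsf Y$-proofs, including their back-links, and so proves each conjunct.

To prove $\theta\vdash\varphi$, decompose $\theta$, which puts all axioms in the antecedent. Then treat in order each line $\chi_i$ obtained by modus ponens from $\chi_j$ and $\chi_j\to\chi_i$. Apply ${\lor}\mathsf L$ to $\chi_i\to\chi_i$. The left premise reduces to $\chi_j,\chi_j\to\chi_i\vdash\chi_i$ in context, which closes in a constant number of steps. The right premise has $\chi_i$ in its antecedent. In the end $\varphi$ is in the antecedent, and the sequent is initial. This proof uses only $\mathsf{id}$ and local rules, so it belongs to every system. ∎

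## 7 Concluding Remarks

Up to polynomial-time translation, the six systems form exactly four classes. The only strict comparisons are that the two labeled systems are stronger than $\mathsf{LNGL}$ and $\mathsf{GL_{seq}}$, and that $\mathsf{GL}_\infty$ is stronger than $\mathsf{GL_{circ}}$.

Three questions remain. First, atomic initial sequents leave a gap in three entries (Remark 3). Second, Theorem 8 uses the fact that weakening is absorbed into the initial and modal rules, and an explicit weakening rule may change the cost of removing cycles. Third, it is natural to ask where the non-wellfounded labeled system of Das, van der Giessen, and Marin [DGM24] lies in Figure 1, since it combines postponed case distinctions with infinite branches.
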